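\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[The sum of the reciprocals of the Fermat numbers]
{A short proof that the sum of the reciprocals of the Fermat numbers has irrationality exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF(z):=\sum_{n\geqslant 0}z^{2^n}(1+z^{2^n})^{-1}$ and
$\cG(z):=\sum_{n\geqslant 0}z^{2^n}(1-z^{2^n})^{-1}$. Coons proved that
$\cF(1/b)$ and $\cG(1/b)$ have irrationality exponent $2$ for every integer
$b\geqslant 2$. One of these numbers, $\cF(1/2)$, is the sum of the
reciprocals of the Fermat numbers.

We give a short, self-contained proof. First, a descent of a few lines, based
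directly on the two recurrences of the ruler function, shows that the Hankel
determinants involved are odd. Then each rational number is tested against a
single linear form, chosen according to the size of its denominator.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fermat numbers} are the integers $2^{2^n}+1$ with $n\geqslant 0$.
The sum of their reciprocals is the value at $z=1/2$ of the first of the two
series
\begin{equation}\label{FG}
\begin{aligned}
\cF(z)&:=\sum_{n\geqslant 0}\frac{z^{2^n}}{1+z^{2^n}}=\sum_{n\geqslant 1}f(n)z^n,\\
\cG(z)&:=\sum_{n\geqslant 0}\frac{z^{2^n}}{1-z^{2^n}}=\sum_{n\geqslant 1}g(n)z^n.
\end{aligned}
\end{equation}
Golomb \cite{Gol} showed in 1963 that both series take irrational values at
$1/b$ for every integer $b\geqslant 2$. By Mahler's method \cite{Mah}, these
values are in fact transcendental.

The \emph{irrationality exponent} $\mu(\xi)$ of a real number $\xi$ is the
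supremum of those $\mu$ for which infinitely many pairs
$(p,q)\in\Z\times\mathbb{N}$ satisfy $|\xi-p/q|<q^{-\mu}$. Dirichlet's
approximation theorem gives $\mu(\xi)\geqslant 2$ when $\xi$ is irrational.
The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}[Coons \cite{Coo}]\label{main}
For every integer $b\geqslant 2$ we have $\mu(\cF(1/b))=\mu(\cG(1/b))=2$. In
particular, the sum of the reciprocals of the Fermat numbers has irrationality
exponent $2$.
\end{theorem}

Coons used the method that Bugeaud \cite{Bug} had introduced for the
Thue--Morse--Mahler numbers. Its input is the nonvanishing of Hankel
determinants. For a sequence $\mathbf{h}=\{h(n)\}_{n\geqslant 1}$, write
\[
H_n^1(\mathbf{h}):=\bigl(h(i+j-1)\bigr)_{1\leqslant i,j\leqslant n}.
\]

\begin{theorem}[Coons \cite{Coo}]\label{hankel}
Let $\mathbf{f}$ and $\mathbf{g}$ be the coefficient sequences in \eqref{FG}.
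For every $n\geqslant 1$, the integers $\det H_n^1(\mathbf{f})$ and
$\det H_n^1(\mathbf{g})$ are odd, and hence nonzero.
\end{theorem}

The original proof of Theorem~\ref{hankel} works modulo $2$ with a large system
of determinant recurrences, modelled on that of Allouche, Peyri\`ere, Wen and
Wen \cite{APWW}. Bugeaud and Han \cite{BH} found a combinatorial proof. Han
\cite{Han} gave a much shorter one: modulo $2$, the series $\cG(z)/z$ agrees
with a quadratic series whose Jacobi continued fraction is ultimately periodic,
and the classical product formula then gives the determinants.
Theorem~\ref{hankel} is also equivalent to the statement that $\mathbf{g}$
modulo $2$ has a perfect linear complexity profile. In that form it follows
from a criterion going back to Baum and Sweet \cite{BS} (see \cite{AHN,GHW}),
and M\'erai and Winterhof \cite{MW} obtained it from the quadratic equation by
a Liouville-type argument.

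To deduce Theorem~\ref{main}, Coons carries Pad\'e approximants through the
iterated functional equation, and bounds the resulting denominators and errors
from both sides. He then merges several families of approximations into one
increasing sequence, estimates its gaps, and applies a lemma of Adamczewski and
Rivoal \cite[Lemma~4.1]{AR}. Bugeaud, Han, Wen and Yao \cite{BHWY} extended
this scheme to a large class of Mahler functions. Their Theorem~4.1, together
with one of the short proofs of Theorem~\ref{hankel}, is the simplest earlier
route to Theorem~\ref{main} that we know.

We simplify both steps. In Section~\ref{Sec2} we prove Theorem~\ref{hankel} by
showing that a kernel vector modulo $2$, read as a polynomial, can be divided
by $x+1$ without leaving the kernel. This needs no determinant identity,
continued fraction or algebraic power series. In Section~\ref{Sec3} we prove
Theorem~\ref{main} by applying the functional equation to the given fraction
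$p/q$ rather than to the approximants. One linear form then suffices for each
$p/q$. No sequence of approximations has to be built or ordered, no lower bound
for their denominators is needed, and the lemma of Adamczewski and Rivoal is
not used. Irrationality is obtained along the way, so that Dirichlet's theorem
is the only result we quote.

Several ideas are inherited. Reduction modulo $2$ comes from \cite{APWW,Coo}.
The functional $L$ below is the usual moment functional of the theory of
orthogonal polynomials \cite{Bre}, and the second identity of
Lemma~\ref{squares} is a close relative of the Baum--Sweet relation. The linear
form in Lemma~\ref{gap} is a Pad\'e remainder, and it is compared with $p/q$ by
the classical principle that also underlies \cite[Lemma~4.1]{AR}. Above all,
the idea of varying both the degree of approximation and the number of
iterations is Bugeaud's \cite{Bug}. Our contribution is the descent, which we
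have not seen elsewhere, and the shorter deduction.

\section{Hankel determinants of the ruler function}\label{Sec2}

Expanding each term of \eqref{FG} as a geometric series, we find that if $n$ is
$2^e$ times an odd number, then $g(n)=1+e$ and $f(n)=1-e$. Thus $g$ is the
\emph{ruler function}. It satisfies $1\leqslant g(n)\leqslant n$ and
\begin{equation}\label{rec}
g(2n-1)=1,\qquad g(2n)=g(n)+1\qquad(n\geqslant 1).
\end{equation}
Moreover $f(n)+g(n)=2$, that is,
\begin{equation}\label{sum}
\cF(z)+\cG(z)=\frac{2z}{1-z}.
\end{equation}

Let $L\colon\F_2[x]\to\F_2$ be the linear map given by
$L(x^j):=g(j+1)\bmod 2$ for $j\geqslant 0$.

\begin{lemma}\label{squares}
For every $A\in\F_2[x]$ we have
\[
L(A^2)=A(1)\qquad\text{and}\qquad L\bigl((x+1)A^2\bigr)=L(A).
\]
\end{lemma}

\begin{proof}
Squaring is additive in $\F_2[x]$, so it suffices to take $A=x^j$. The claims
then read $g(2j+1)\equiv 1$ and $g(2j+2)+g(2j+1)\equiv g(j+1)\pmod 2$, and both
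follow from \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hankel}]
Since $f(n)\equiv g(n)\pmod 2$, we need only treat $\mathbf{g}$. Let $V$ be the
space of polynomials in $\F_2[x]$ of degree less than $n$. Modulo $2$,
$H_n^1(\mathbf{g})$ is the matrix of the bilinear form $(Q,T)\mapsto L(QT)$ on
$V$ in the basis $1,x,\ldots,x^{n-1}$. If its determinant is even, then some
nonzero $Q\in V$ satisfies
\[
L(QT)=0\qquad\text{for all }T\in V.
\]
Take such a $Q$ of least degree. By Lemma~\ref{squares} we have
$Q(1)=L(Q^2)=0$, so $Q=(x+1)A$ for some nonzero $A\in V$. By the same lemma,
$L(A)=L(QA)=0$. Every $T\in V$ can be written as $T(1)+(x+1)U$ with $U\in V$,
and then
\[
L(AT)=T(1)L(A)+L(QU)=0.
\]
As $\deg A<\deg Q$, this contradicts the choice of $Q$.
\end{proof}

\section{Rational approximation of $\cF(1/b)$ and $\cG(1/b)$}\label{Sec3}

We first consider $\cG(1/B)$ for a large integer $B$, and fractions whose
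denominators are at most a fixed power of $B$. Fractions need not be in lowest
terms.

\begin{lemma}\label{gap}
For each integer $k\geqslant 1$ there is a number $B_0(k)\geqslant 2$ such that
\[
\left|\cG(1/B)-\frac pq\right|\geqslant B^{-2k-3}
\]
for all integers $B$, $p$, $q$ with $B\geqslant B_0(k)$ and
$1\leqslant q\leqslant B^k$.
\end{lemma}

\begin{proof}
By Theorem~\ref{hankel}, the matrix $H_{k+1}^1(\mathbf{g})$ is invertible over
$\mathbb{Q}$. Hence there are integers $a_0,\ldots,a_k$, depending only on $k$,
for which the numbers $c_i:=\sum_{j=0}^k a_j\,g(i+j)$ satisfy
\[
c_1=\cdots=c_k=0\qquad\text{and}\qquad c_{k+1}\neq 0.
\]
Put
\[
u:=\sum_{j=0}^k a_jB^j\qquad\text{and}\qquad r:=\sum_{i\geqslant 1}c_iB^{-i}.
\]
Each $B^j\cG(1/B)$ differs from $\sum_{i\geqslant 1}g(i+j)B^{-i}$ by an
integer, so $u\,\cG(1/B)-r\in\Z$. As $B\to\infty$ with $k$ fixed, we have
$u=O(B^k)$ and, because $c_i=O(i)$, also $r\sim c_{k+1}B^{-k-1}$. We may
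therefore choose $B_0(k)$ so that, for $B\geqslant B_0(k)$,
\[
|u|\leqslant B^{k+1}\qquad\text{and}\qquad
B^{-k-2}\leqslant|r|\leqslant\tfrac12B^{-k}.
\]

Now $u\,(q\,\cG(1/B)-p)$ lies in $qr+\Z$. Since $|qr|\leqslant\frac12$, no
element of $qr+\Z$ is smaller than $qr$ in absolute value. Thus
\[
B^{k+1}\,|q\,\cG(1/B)-p|\geqslant|u\,(q\,\cG(1/B)-p)|
\geqslant q|r|\geqslant qB^{-k-2},
\]
and division by $qB^{k+1}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\xi$ be $\cF(1/b)$ or $\cG(1/b)$. If $B=b^{2^m}$ with $m\geqslant 0$, then
\eqref{FG} and \eqref{sum} give
\[
\cG(1/b)=\cG(1/B)+\sum_{n=0}^{m-1}\frac1{b^{2^n}-1}
\qquad\text{and}\qquad
\cF(1/b)=\frac2{b-1}-\cG(1/b).
\]
The integers $b-1$ and $b^{2^n}-1$ with $n<m$ all divide $B-1$, so
\begin{equation}\label{shift}
\xi=\pm\,\cG(1/B)+\frac{N}{B-1}\qquad\text{for some }N\in\Z.
\end{equation}

Fix an integer $K\geqslant 1$, and let $p$ and $q$ be integers with
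$q\geqslant b^K$. The intervals $[b^{2^mK},b^{2^{m+1}K})$ with $m\geqslant 0$
cover $[b^K,\infty)$. So we can choose first $B=b^{2^m}$, and then an integer
$k$, such that
\[
B^K\leqslant q<B^{2K}\qquad\text{and}\qquad B^k\leqslant q<B^{k+1}.
\]
Here $k$ lies in the finite set $\{K,\ldots,2K-1\}$, while $B>q^{1/(2K)}$.
Hence $B\geqslant B_0(k+2)$ as soon as $q$ is large enough in terms of $K$.

By \eqref{shift}, $|\xi-p/q|$ is the distance from $\cG(1/B)$ to a fraction
with denominator $q(B-1)\leqslant B^{k+2}$. Lemma~\ref{gap}, with $k+2$ in
place of $k$, now yields
\[
\left|\xi-\frac pq\right|\geqslant B^{-2k-7}\geqslant q^{-2}B^{-7}
\geqslant q^{-2-7/K}
\]
for all $p$ and all sufficiently large $q$. It follows that $\xi$ is irrational
and that $\mu(\xi)\leqslant 2+7/K$. Since $K$ is arbitrary, and
$\mu(\xi)\geqslant 2$ by Dirichlet's theorem, we conclude that $\mu(\xi)=2$.
\end{proof}

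\end{document}
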